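\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Constructing all frames with prescribed spectrum and lengths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Schur-Horn Theorem determines when a self-adjoint matrix can have a given spectrum and diagonal. Fickus, Mixon, Poteet and Strawn showed how to construct all such matrices, and all finite frames with a given spectrum and lengths. Their method chooses a table of interlacing spectra, called eigensteps, one entry at a time from explicit intervals. We give a short, self-contained proof of their theorem. The main idea is to track a running sum of the chosen entries instead of the entries themselves. In this variable, interlacing becomes monotonicity, and the remaining bounds no longer depend on the other choices made for the same spectrum. An interval is then nonempty because the larger of two numbers lies below any common upper bound for them. The proof needs neither the Schur-Horn Theorem, nor a separate analysis of the Top Kill algorithm, nor a second notion of eigensteps.
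\end{abstract}

\section{Introduction}

Let $\set{\lambda_n}_{n=1}^N$ and $\set{\mu_n}_{n=1}^N$ be nonincreasing real sequences. The first \textit{majorizes} the second if
\begin{equation*}
\sum_{m=1}^{j}\lambda_m\geq\sum_{m=1}^{j}\mu_m\qquad\forall j=1,\dotsc,N,
\end{equation*}
with equality when $j=N$. By the theorem of Schur~\cite{Schur} and Horn~\cite{Horn}, this is exactly the condition for some self-adjoint matrix to have eigenvalues $\lambda_n$ and diagonal entries $\mu_n$. One such matrix can be built by interlacing~\cite{Mirsky,HJ} or by plane rotations~\cite{ChanLi}. Finding all of them is naturally phrased as a problem about finite frames.

We identify vectors $F=\set{f_n}_{n=1}^N$ in $\bbC^M$ with the matrix having them as columns, and write $F_n$ for its first $n$ columns. The \textit{frame operator} of $F$ is $FF^*=\sum_n f_n^{}f_n^*$. Spectra are always listed in nonincreasing order, with multiplicity.

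\begin{problem}
\label{problem.main}
Let $M\leq N$, and let $\lambda=\set{\lambda_m}_{m=1}^M$ and $\set{\mu_n}_{n=1}^N$ be nonnegative and nonincreasing. Find every $F=\set{f_n}_{n=1}^N$ in $\bbC^M$ such that $FF^*$ has spectrum $\lambda$ and $\norm{f_n}^2=\mu_n$ for each $n$.
\end{problem}

The spectra $\lambda^{(n)}=\set{\lambda_{n;m}}_{m=1}^M$ of the operators $F_n^{}F_n^*$ are the \textit{eigensteps} of $F$. Cahill, Fickus, Mixon, Poteet and Strawn~\cite{CFMPS} found all $F$ with given eigensteps, which is Step~B below. Fickus, Mixon, Poteet and Strawn~\cite{FMPS} then parametrized the eigensteps, which is Step~A. Throughout, empty sums are zero, and a vector in $\bbR^M$ is extended by zeros beyond its $M$th entry.

\begin{theorem}[Theorem 1.4 of~\cite{FMPS}]
\label{theorem.main}
Problem~\ref{problem.main} has a solution if and only if $\lambda$, followed by $N-M$ zeros, majorizes $\set{\mu_n}_{n=1}^N$. In that case, its solutions are exactly the outputs of the following process.
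\begin{enumerate}
\renewcommand{\labelenumi}{\Alph{enumi}.}
\item
Set $\lambda^{(N)}:=\lambda$. For $n=N,\dotsc,2$, obtain $\lambda^{(n-1)}$ from $\lambda^{(n)}$ by running through $k=M,\dotsc,1$. Set $\lambda_{n-1;k}:=0$ if $k>n-1$, and otherwise choose any $\lambda_{n-1;k}\in[A_{n-1;k},B_{n-1;k}]$, where
\begin{align*}
A_{n-1;k}&:=\max\bigg\{\lambda_{n;k+1},\ \sum_{m=k}^{M}\lambda_{n;m}-\sum_{m=k+1}^{M}\lambda_{n-1;m}-\mu_n\bigg\},\\
B_{n-1;k}&:=\min\bigg\{\lambda_{n;k},\ \min_{l=1,\dotsc,k}\bigg\{\sum_{m=l}^{n-1}\mu_m-\sum_{m=l+1}^{k}\lambda_{n;m}-\sum_{m=k+1}^{M}\lambda_{n-1;m}\bigg\}\bigg\}.
\end{align*}
\item
Let $p_n(x):=\prod_{m=1}^M(x-\lambda_{n;m})$. Choose any $f_1\in\bbC^M$ with $\norm{f_1}^2=\mu_1$. For $n=1,\dotsc,N-1$, choose any $f_{n+1}\in\bbC^M$ with
\begin{equation}
\label{eq.step B}
\norm{P_{n;a}f_{n+1}}^2=-\lim_{x\to a}(x-a)\frac{p_{n+1}(x)}{p_n(x)}\qquad\forall a\in\set{\lambda_{n;m}}_{m=1}^M,
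\end{equation}
where $P_{n;a}$ is the orthogonal projection onto the kernel of $a\rmI-F_n^{}F_n^*$.
\end{enumerate}
Whatever the earlier choices, each interval in Step~A is nonempty, each limit in~\eqref{eq.step B} exists and is nonpositive, and a suitable $f_{n+1}$ exists. For every output, $F_n^{}F_n^*$ has spectrum $\lambda^{(n)}$ for all $n$.
\end{theorem}

The proof in~\cite{FMPS} has four ingredients. Step~B is quoted from~\cite{CFMPS}. The eigensteps are converted into spectra of Gram matrices, by an equivalence proved in~\cite{FMP}. An algorithm called Top Kill shows that eigensteps exist. Finally, the intervals are shown to be correct, and then nonempty, the latter by an induction that checks four families of inequalities in its base case and four more in its inductive step.

Later work extends Top Kill to frame completions~\cite{FMaP}, describes the Gelfand-Tsetlin polytope of eigensteps for equal norm tight frames~\cite{HP}, and generates rational eigensteps from Young tableaux~\cite{KS}. We know of no later simplification of the proof of Theorem~\ref{theorem.main} itself.

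In this paper, we prove the whole theorem, including Step~B, from three short lemmas that use only elementary linear algebra. Our contribution is a change of variable in Step~A which makes a single choice of one entry settle both existence and the nonemptiness of the intervals. The plan of descending one spectrum at a time while preserving majorization is that of~\cite{Mirsky,HJ,FMPS}. Our variable $t_k$ also appears, under the name $\mu$, in the informal discussion preceding Theorem~4.1 of~\cite{FMPS}, although the proof there does not use it. The lemma behind Step~B is classical, see~\cite{Golub,HJ,CFMPS}, and we claim no novelty for it. We include a brief proof that works directly with the frame operator.

Section~2 contains that lemma. In Section~3, we make the change of variable and show that Step~A never stalls. In Section~4, we identify the outputs of Step~A and prove Theorem~\ref{theorem.main}.

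\section{Preliminaries}

It is convenient to express majorization through tail sums, since Step~A starts from the last entry.

\begin{definition}
For $n=1,\dotsc,N$, let $\Lambda_n$ be the set of nonnegative nonincreasing $\beta\in\bbR^M$ such that
\begin{equation}
\label{eq.tails}
\sum_{m\geq l}\beta_m\leq\sum_{m=l}^{n}\mu_m\qquad\forall l=1,\dotsc,n+1,\quad\text{with equality when }l=1.
\end{equation}
\end{definition}

The case $l=n+1$ says that $\beta_m=0$ for $m>n$. In particular, $\Lambda_1=\set{(\mu_1,0,\dotsc,0)}$. Subtracting each inequality from the equality shows that the majorization condition in Theorem~\ref{theorem.main} is the statement $\lambda\in\Lambda_N$.

For $\alpha,\beta\in\bbR^M$, we write $\alpha\sqsubseteq\beta$ if they \textit{interlace}, meaning that $\beta_1\geq\alpha_1\geq\beta_2\geq\dotsb\geq\beta_M\geq\alpha_M$. The next lemma contains all that we need about Step~B.

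\begin{lemma}
\label{lemma.rank one}
Let $S$ be an $M\times M$ self-adjoint matrix with spectrum $\alpha$ and eigenprojections $P_a$, and let $\beta\in\bbR^M$ be nonincreasing. Put $p(x):=\prod_m(x-\alpha_m)$ and $q(x):=\prod_m(x-\beta_m)$. Then $S+ff^*$ has spectrum $\beta$ for some $f\in\bbC^M$ if and only if $\alpha\sqsubseteq\beta$. In that case, the limit
\begin{equation*}
w_a:=-\lim_{x\to a}(x-a)\frac{q(x)}{p(x)}
\end{equation*}
exists and is nonnegative for each eigenvalue $a$ of $S$, and these $f$ are exactly the vectors with $\norm{P_af}^2=w_a$ for all $a$.
\end{lemma}

\begin{proof}
The identity $\det(\rmI-uv^*)=1-v^*u$ gives
\begin{equation*}
\frac{\det(x\rmI-S-ff^*)}{p(x)}=1-f^*(x\rmI-S)^{-1}f=1-\sum_a\frac{\norm{P_af}^2}{x-a}.
\end{equation*}
The numbers $\norm{P_af}^2$ can be given arbitrary nonnegative values, and partial fraction expansions are unique. It therefore suffices to show that $\alpha\sqsubseteq\beta$ if and only if
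\begin{equation}
\label{eq.partial fractions}
\frac{q(x)}{p(x)}=1-\sum_a\frac{w_a}{x-a}\qquad\text{for some }w_a\geq0.
\end{equation}

Deleting a common entry from $\alpha$ and $\beta$ does not change $q/p$. Nor does it affect interlacing, which says that $\#\set{m:\beta_m>x}-\#\set{m:\alpha_m>x}\in\set{0,1}$ for every real $x$. If all entries are deleted, both conditions hold. So we may assume that $M\geq1$ and that $p$ and $q$ have no common root. Either condition then forces the $\alpha_m$ to be distinct: interlacing places $\beta_{m+1}$ between $\alpha_{m+1}$ and $\alpha_m$, and~\eqref{eq.partial fractions} has only simple poles.

For distinct $\alpha_m$, the expansion in~\eqref{eq.partial fractions} holds with $w_{\alpha_m}=-q(\alpha_m)/p'(\alpha_m)\neq0$. As $p'(\alpha_m)$ has sign $(-1)^{m-1}$, these coefficients are all positive if and only if $q(\alpha_m)$ has sign $(-1)^m$ for every $m$. Since $q$ is monic of degree $M$, this happens if and only if $q$ has one root in each of $(\alpha_1,\infty),(\alpha_2,\alpha_1),\dotsc,(\alpha_M,\alpha_{M-1})$, that is, $\alpha\sqsubseteq\beta$.
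\end{proof}

\section{Running sums and the existence of eigensteps}

We now study one pass of Step~A. Fix $n\in\set{2,\dotsc,N}$, write $\beta$ for $\lambda^{(n)}$ and $\alpha$ for $\lambda^{(n-1)}$, and assume that $\beta\in\Lambda_n$. With $K:=\min\set{M,n-1}$, the pass sets $\alpha_m=0$ for $m>K$ and then chooses $\alpha_K,\dotsc,\alpha_1$ in turn. For $k=1,\dotsc,K+1$, define
\begin{equation}
\label{eq.t and c}
t_k:=\mu_n+\sum_{m\geq k}\alpha_m-\sum_{m>k}\beta_m,
\qquad
c_k:=\sum_{m=k}^{n}\mu_m-\sum_{m>k}\beta_m.
\end{equation}
We think of $t_k$ as a running sum and of $c_k$ as a ceiling for it. The ceilings do not depend on $\alpha$. Applying~\eqref{eq.tails} with $l=k$ and with $l=k+1$ gives $c_k\geq\beta_k$ and $c_k\geq\mu_k\geq\mu_n$, respectively. Together with the equality in~\eqref{eq.tails}, this yields
\begin{equation}
\label{eq.ceilings}
c_k\geq\max\set{\beta_k,\mu_n},\qquad c_1=\beta_1.
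\end{equation}
Meanwhile, the running sum is updated by the rule
\begin{equation}
\label{eq.update}
t_k=t_{k+1}+\alpha_k-\beta_{k+1}.
\end{equation}
Thus $t_k$ is obtained from $\alpha_k$ by adding $t_{k+1}-\beta_{k+1}=\mu_n+\sum_{m>k}(\alpha_m-\beta_m)$. Adding this same quantity to the two long expressions in Step~A collapses them:
\begin{equation*}
\sum_{m\geq k}\beta_m-\sum_{m>k}\alpha_m-\mu_n\ \longmapsto\ \beta_k,
\qquad
\sum_{m=l}^{n-1}\mu_m-\sum_{m=l+1}^{k}\beta_m-\sum_{m>k}\alpha_m\ \longmapsto\ c_l.
\end{equation*}
Hence, for $k=1,\dotsc,K$, we have $\alpha_k\in[A_{n-1;k},B_{n-1;k}]$ if and only if
\begin{gather}
\beta_{k+1}\leq\alpha_k\leq\beta_k,\tag{$\mathrm{I}_k$}\\
\beta_k\leq t_k\leq\min\set{c_1,\dotsc,c_k}.\tag{$\mathrm{T}_k$}
\end{gather}

\begin{example}
Take $M=3$, $N=5$ and all $\mu_m=1$, as in the running example of~\cite{FMPS}. Consider the pass with $n=3$ and $\beta=(\frac53,\frac43-x,x)$, where $0\leq x\leq\frac23$. The ceilings are $c_1=\frac53$ and $c_2=2-x$. Choosing $\alpha_2=y$ gives $t_2=1+y-x$, so $(\mathrm{I}_2)$ and $(\mathrm{T}_2)$ read
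\begin{equation*}
\max\set{x,\tfrac13}\leq y\leq\min\set{\tfrac43-x,\tfrac23+x,1}.
\end{equation*}
Then $(\mathrm{T}_1)$ forces $t_1=\frac53$, that is, $\alpha_1=2-y$.
\end{example}

As $k$ decreases, the lower bound in $(\mathrm{T}_k)$ can only rise, and so can the upper bound. This suggests raising the running sum just enough to meet its new lower bound. Doing so always works.

\begin{lemma}
\label{lemma.nonempty}
Let $\beta\in\Lambda_n$ and $1\leq k\leq K$. If $\alpha_K,\dotsc,\alpha_{k+1}$ have been chosen from their intervals, then $[A_{n-1;k},B_{n-1;k}]$ is nonempty.
\end{lemma}

\begin{proof}
First, $(\mathrm{T}_{k+1})$ holds. For $k<K$, this is part of the hypothesis. For $k=K$, we have $t_{K+1}=\mu_n$, because $\beta_m=0$ for $m>\min\set{M,n}$. The upper bound then follows from~\eqref{eq.ceilings}. For the lower bound, $\beta_{K+1}$ is $0$ if $K=M$, and otherwise is $\beta_n$, which is at most $\mu_n$ by~\eqref{eq.tails}.

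Now take $\alpha_k:=\beta_{k+1}+\max\set{0,\beta_k-t_{k+1}}$, so that~\eqref{eq.update} gives
\begin{equation*}
t_k=\max\set{t_{k+1},\beta_k}.
\end{equation*}
Since $t_{k+1}\geq\beta_{k+1}$, we have $(\mathrm{I}_k)$. For every $l\leq k$, both $t_{k+1}\leq c_l$ and $\beta_k\leq\beta_l\leq c_l$, so we also have $(\mathrm{T}_k)$.
\end{proof}

The value chosen in this proof is the left endpoint $A_{n-1;k}$. Choosing it for every $k$ gives $t_k=\max\set{\mu_n,\beta_k}$, which by~\eqref{eq.update} is the Top Kill algorithm of~\cite{FMPS}. We will not need this fact.

\section{Parametrizing eigensteps}

It remains to determine which sequences a pass can produce. We keep the notation of the previous section.

\begin{lemma}
\label{lemma.outputs}
Let $\beta\in\Lambda_n$. Then $\alpha\in\bbR^M$ is a possible output of the pass if and only if $\alpha\sqsubseteq\beta$ and $\alpha\in\Lambda_{n-1}$.
\end{lemma}

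\begin{proof}
Each side implies that $\alpha_m=0$ for $m>K$ and that $(\mathrm{I}_1),\dotsc,(\mathrm{I}_K)$ hold, so we assume this. Since $\beta_{m+1}=0$ for $m>K$, it follows that $\alpha\sqsubseteq\beta$ and that $\alpha$ is nonnegative and nonincreasing.

By~\eqref{eq.update}, condition $(\mathrm{I}_k)$ says that
\begin{equation*}
t_{k+1}\leq t_k\qquad\text{and}\qquad t_{k+1}-\beta_{k+1}\geq t_k-\beta_k.
\end{equation*}
Thus $t_k\leq t_l$ whenever $l\leq k$, and $t_k-\beta_k\geq t_1-\beta_1$. Consequently, $(\mathrm{T}_1),\dotsc,(\mathrm{T}_K)$ all hold if and only if $t_1\geq\beta_1$ and $t_k\leq c_k$ for $k=1,\dotsc,K$. Now $\beta_1=c_1$, and~\eqref{eq.t and c} gives
\begin{equation*}
c_k-t_k=\sum_{m=k}^{n-1}\mu_m-\sum_{m\geq k}\alpha_m.
\end{equation*}
So these conditions say that this difference is nonnegative for $k=1,\dotsc,K$ and zero for $k=1$. As the tails of $\alpha$ vanish for $k>K$, this is the statement $\alpha\in\Lambda_{n-1}$.
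\end{proof}

We can now assemble the three lemmas.

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Suppose that $F$ solves Problem~\ref{problem.main}, and let $\lambda^{(n)}$ be the spectrum of $F_n^{}F_n^*$. Its entries are nonnegative, and their sum is the trace $\mu_1+\dotsb+\mu_n$. By Lemma~\ref{lemma.rank one}, $\lambda^{(n-1)}\sqsubseteq\lambda^{(n)}$ for $n=2,\dotsc,N$. Since $F_j^{}F_j^*$ has rank at most $j$, it follows that
\begin{equation*}
\sum_{m=1}^{j}\lambda_{n;m}\geq\sum_{m=1}^{j}\lambda_{j;m}=\sum_{m=1}^{j}\mu_m\qquad\forall j=1,\dotsc,n.
\end{equation*}
Subtracting from the trace shows that $\lambda^{(n)}\in\Lambda_n$. For $n=N$, this is the necessity of majorization. Moreover, Step~A can produce these spectra by Lemma~\ref{lemma.outputs}, and Step~B can then produce $F$ by Lemma~\ref{lemma.rank one}.

Conversely, suppose that $\lambda\in\Lambda_N$. By Lemmas~\ref{lemma.nonempty} and~\ref{lemma.outputs} and downward induction on $n$, Step~A never meets an empty interval, and any choices yield
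\begin{equation*}
\lambda^{(1)}\sqsubseteq\dotsb\sqsubseteq\lambda^{(N)}=\lambda,\qquad\lambda^{(n)}\in\Lambda_n.
\end{equation*}
In particular, $\lambda^{(1)}=(\mu_1,0,\dotsc,0)$ is the spectrum of $f_1^{}f_1^*$. If $F_n^{}F_n^*$ has spectrum $\lambda^{(n)}$, where $n<N$, then Lemma~\ref{lemma.rank one} shows that the limits in~\eqref{eq.step B} exist and are nonpositive, that~\eqref{eq.step B} has a solution, and that every solution gives $F_{n+1}^{}F_{n+1}^*$ the spectrum $\lambda^{(n+1)}$. By induction, Step~B can always be completed, and each $F_n^{}F_n^*$ has spectrum $\lambda^{(n)}$. Taking traces gives $\sum_{m=1}^n\norm{f_m}^2=\sum_{m=1}^n\mu_m$ for all $n$, so $\norm{f_n}^2=\mu_n$. Hence every output solves Problem~\ref{problem.main}, and in particular a solution exists.
\end{proof}

As in~\cite{FMPS}, the case $M=N$ yields the Schur-Horn Theorem together with all of its matrices.

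\begin{corollary}
Let $\set{\lambda_n}_{n=1}^N$ and $\set{\mu_n}_{n=1}^N$ be real and nonincreasing, and fix $s\leq\min\set{\lambda_N,\mu_N}$. A self-adjoint matrix with spectrum $\set{\lambda_n}_{n=1}^N$ and diagonal $\set{\mu_n}_{n=1}^N$ exists if and only if the former majorizes the latter. In that case, these matrices are exactly the matrices $F^*F+s\rmI$, where $F$ is an output of Theorem~\ref{theorem.main} for $\set{\lambda_n-s}_{n=1}^N$ and $\set{\mu_n-s}_{n=1}^N$.
\end{corollary}

\begin{proof}
If $G$ is such a matrix, then $G-s\rmI$ is positive semidefinite, and so equals $F^*F$ for some square $F$. For any square $F$, the matrix $F^*F$ has the same spectrum as $FF^*$ and has diagonal entries $\norm{f_n}^2$. Since subtracting $s$ from both sequences does not affect majorization, the result follows from Theorem~\ref{theorem.main}.
\end{proof}

\end{document}
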